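# Contraction is the threshold for Koopman lifting of control systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite-dimensional Koopman model of a control system is accurate on its whole dictionary when that dictionary is nearly invariant. We ask when near-invariance can be achieved. For contracting systems, the invariance proximity of Haseli and Cortés can be made arbitrarily small while keeping any prescribed observables. For systems with controllable linearization and a positive Lyapunov exponent, it has a positive lower bound over all dictionaries containing the state, of every dimension. The obstruction also holds in the uniform, $L^p$ and Sobolev norms. Outside a nowhere dense set, a system with controllable linearization therefore has arbitrarily accurate lifts if and only if it is contracting.

## 1. Introduction

Koopman methods replace a system $x^+=T(x,u)$ by a model $z^+=\mathcal A(u)z$ in lifted coordinates $z=\Psi(x)$. This form includes linear, bilinear and switched models. Haseli and Cortés [1] proved that it is exact precisely when $\operatorname{span}\Psi$ is invariant under all the operators $f\mapsto f\circ T(\cdot,u)$. They measure the failure of invariance by the *invariance proximity*, minimize it over dictionaries, and recommend raising the dimension if it is too large. The basic question is whether this procedure can succeed.

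**Previous results.**

- *Exact models.* Shang, Haseli, Cortés and Zheng [5] characterize the systems with exact linear lifts. Heeg and Worthmann [6] show that, under a controllability condition, such systems are affine. Katayama and Susuki [7] show that exact bilinear lifts require a finite-dimensional Lie algebra. Liu, Ozay and Sontag [8] give obstructions from multiple limit sets. These results leave open whether the error can tend to zero as the dimension grows.
- *Convergence.* Korda and Mezić [9] prove strong convergence of projected Koopman operators. Köhne et al. [10] give rates from a Sobolev norm to the weaker uniform norm. These results control fixed observables over finite horizons, but not the invariance of the dictionary.
- *Given dictionaries.* Invariance proximity can be computed from principal angles [2, 3] and reduced by pruning [4].
- *Dynamics.* Hauser and Hölz [11] bound from below the dimension needed for a given prediction horizon. Yi and Manchester [12] relate contraction to Koopman stability criteria.

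To my knowledge, no earlier result decides when the infimum of the invariance proximity over all dictionaries containing the state is zero. We give a sharp threshold. The main new result is a lower bound that is independent of the dimension.

## 2. Setting and results

Let $\mathbb T$ be a flat rectangular $n$-torus. Let $X\subset\mathbb T$ and $U\subset\mathbb R^d$ be nonempty compact sets, each the closure of its interior and with boundary of measure zero. Taking large periods, this covers compact domains in $\mathbb R^n$ and in cylinders. Throughout we assume:

- $T$ is $C^\infty$ near $X\times U$;
- $D_xT$ is invertible on $X\times U$;
- $Y:=T(X\times U)\subset\operatorname{int}X$.

We use Lebesgue measure, normalized to mass one on $U$. Densities bounded above and below would change only the constants.

For a word $w=u_1\cdots u_k$ of inputs, put
$$T_u=T(\cdot,u),\qquad T_w=T_{u_1}\circ\cdots\circ T_{u_k},\qquad K_wf=f\circ T_w .$$
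Thus $u_k$ acts first on the state, and $K_{wv}=K_vK_w$.

**Invariance proximity.** On $L^2(X\times U)$ let $\mathbf KF(x,u)=F(T_ux,u)$. Following [1], a finite-dimensional space $S$ is *normal* if
$$V\otimes 1\subset S\subset V\otimes L^2(U)$$
for a finite-dimensional $V\subset L^2(X)$, called its *dictionary*. Its invariance proximity is
$$I(S)=\sup_{F\in S,\ \mathbf KF\ne0}\frac{\operatorname{dist}(\mathbf KF,S)}{\|\mathbf KF\|}.$$
Call the system *liftable* if, for every finite-dimensional $W\subset L^2(X)$ and every $\varepsilon>0$, some normal $S$ with dictionary containing $W$ has $I(S)<\varepsilon$.

Fix *state observables* $y_1,\dots,y_{n'}$, meaning the components of a smooth immersion defined near $X$. For $X\subset\mathbb R^n$ one may take the coordinates.

**Growth.** For a compact set $\Omega$ of words of equal length, put
$$\lambda(\Omega)=\lim_{k\to\infty}\frac1k\log_2\max_{x\in X,\ w\in\Omega^k}\|DT_w(x)\|.$$
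The system is *contracting* if $\lambda(U)<0$. Let $\lambda^\circ$ be the supremum of $\lambda(\Omega)$ over compact $\Omega\subset\operatorname{int}U$. One linearly unstable equilibrium or periodic orbit with interior inputs gives $\lambda^\circ>0$.

**Controllability.** A word $w$ is *regular* if $\partial_wT_w(x)$ has rank $n$ for every $x\in X$. Regularity is an open condition, and a word with a regular subword is regular. The system is *linearly controllable* if all words of some length $N$ are regular. This says that its linearization along every trajectory is controllable in $N$ steps.

**Theorem 1 (threshold).** *Consider linearly controllable systems on $X\times U$.*

*(a) If $\lambda(U)<0$, the system is liftable.*

*(b) If $\lambda^\circ>0$, there is $\varepsilon_0>0$ such that $I(S)\ge\varepsilon_0$ for every normal $S$ whose dictionary contains the state observables.*

*(c) Let $U$ be convex, and use the $C^1$ topology on systems. The interior of the set of liftable systems is exactly the set of contracting systems. The liftable systems that are not contracting form a nowhere dense set.*

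Both directions hold more generally. Let $E$ be one of the following spaces on $\mathbb T$: $W^{\sigma,p}$ or $C^\sigma$, with integer $\sigma\ge0$ and $1\le p<\infty$, or $H^\sigma$ with real $\sigma\ge0$. Let $E(X)$ be the space of restrictions to $X$, with the quotient norm. For $V\subset E(X)$ define
$$\delta_E(V)=\sup_{f\in V,\ \|f\|\le1}\int_U\operatorname{dist}_{E(X)}(K_uf,V)\,du .$$
This bounds from below the worst-case mean one-step error of every model on $V$, whatever $\mathcal A(u)$ is.

**Theorem 2 (error floor).** *Suppose $\lambda(\Omega)>0$ for some compact set $\Omega\subset(\operatorname{int}U)^N$ of regular words. For each $E$ there is $\varepsilon_0>0$ such that every finite-dimensional $V\subset E(X)$ satisfies*
$$\delta_E(V)+\max_i\operatorname{dist}(y_i,V)\ge\varepsilon_0 .$$

**Theorem 3.** *Every contracting system is liftable. No controllability is needed.*

For analytic systems, accessibility can replace linear controllability.

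**Corollary 4.** *Let $T$ be real-analytic and $\operatorname{int}U$ connected. Suppose the reachable set from each $x\in X$ has nonempty interior. Suppose also that some periodic orbit with interior inputs has a monodromy matrix with spectral radius greater than $1$ and no eigenvalue equal to $1$. Then the conclusion of Theorem 2 holds.*

Section 8 treats the pendulum, the Duffing oscillator and bilinear generator models.

**Idea of the proof of Theorem 2.** Integrating $K_wf$ against an oscillating function of the *input* isolates one band of frequencies in the *state*. A nearly invariant dictionary is therefore nearly closed under frequency filtering. Instability moves frequencies upward, whereas a finite-dimensional space has a highest significant frequency.

The argument is related in spirit to the obstructions of Halmos [13] and Pimsner [14]. The dyadic estimates follow the method of Baladi and Tsujii [15]. Section 3 borrows the idea of comparing exponents at mutually reachable points from the theory of control sets [16].

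## 3. A robust set of expanding covectors

Sections 3–5 prove Theorem 2. In this section a word in $(\operatorname{int}U)^N$ is treated as one input.

A *past* of $(x_0,\xi_0)\in X\times\mathbb R^n$ is a sequence $(x_k,u_k,\xi_k)_{k\ge1}$ with $x_k\in X$ and
$$T_{u_k}x_k=x_{k-1},\qquad \xi_k=DT_{u_k}(x_k)^{\mathsf T}\xi_{k-1}.$$
Each such step is a *pullback*. The first lemma holds for any compact input set $\Omega$.

**Lemma 5.** *Let $\Gamma\subset X\times\mathbb R^n$ be closed, conic and stable under pullback, and let $\gamma\in\mathbb R$. Then at least one of the following holds.*

1. *Some $(x_0,\xi_0)\in\Gamma$ with $|\xi_0|=1$ has a past with inputs in $\Omega$ and $|\xi_k|\ge2^{\gamma k}$ for all $k$.*
2. *There is $C$ such that $|DT_w(x)^{\mathsf T}\xi|\le C2^{\gamma k}|\xi|$ whenever $w\in\Omega^k$ and $(T_wx,\xi)\in\Gamma$.*

*Proof.* Suppose the first statement fails. By compactness there is $k_0$ such that every chain of $k_0$ pullbacks of a nonzero covector in $\Gamma$, with inputs in $\Omega$, has $|\xi_k|<2^{\gamma k}|\xi_0|$ for some $1\le k\le k_0$. Cut any finite chain successively at such times. Fewer than $k_0$ steps remain. ∎

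**Proposition 6.** *There are a nonempty open set $O\subset Y\times\mathbb R^n$, an integer $q\ge1$, and an open set $\mathcal B$ of words of equal length, called blocks, with the following properties. The closure $\overline{\mathcal B}$ consists of regular words with interior inputs, and:*

*(a) $O$ contains the compact set*
$$Z=\{(T_vx,\xi):x\in X,\ v\in\overline{\mathcal B},\ \tfrac12\le|\xi|\le2,\ |DT_v(x)^{\mathsf T}\xi|\ge2^{q-3}|\xi|\}.$$

*(b) For each $(x_0,\xi_0)\in O$ there are a word $w_0$ with interior inputs, blocks $v_1,v_2,\dots$, and points $z_k\in Y$ such that, for infinitely many $k$,*
$$T_{w_0v_1\cdots v_k}z_k=x_0,\qquad |DT_{w_0v_1\cdots v_k}(z_k)^{\mathsf T}\xi_0|>2^{3qk}.$$

*Proof.* Call a past *admissible* if $u_k\in\Omega$ for all large $k$. Its *exponent* is $\limsup k^{-1}\log_2|\xi_k|$. Let $\chi(x_0,\xi_0)$ be the supremum of the exponents of admissible pasts, with $\sup\emptyset=-\infty$. Put $O=\{\chi>0\}$. Clearly $O\subset Y\times\mathbb R^n$.

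The sets $H_t(x)=\{\xi:\chi(x,\xi)\le t\}$ are nested linear subspaces. Hence $\chi(x,\cdot)$ takes at most $n+1$ values. If a word steers $x$ to $z$ with Jacobian $M$, concatenation of pasts gives
$$\chi(x,M^{\mathsf T}\eta)\le\chi(z,\eta).\tag{1}$$
In particular, the complement of $O$ is stable under pullback.

By regularity and compactness there is $\rho>0$ such that, for $x\in X$ and $u\in\Omega$, one input steers $x$ to any point within $\rho$ of $T_ux$. This input can be chosen to tend to $u$ as the target tends to $T_ux$.

*Step 1: $O$ is open.* Take an admissible past of $(x_0,\xi_0)$ with positive exponent, and an index $k$ with $u_k\in\Omega$. Let $(x_0',\xi_0')$ be close to $(x_0,\xi_0)$. Pull it back along $u_1,\dots,u_{k-1}$ by local inverses, obtaining $x_{k-1}'$ near $x_{k-1}$. Then adjust $u_k$ to steer $x_k$ exactly to $x'_{k-1}$.

The resulting covector $\xi_k'$ at $x_k$ is close to $\xi_k$. From $x_k$ on, use the original past. The covectors with nonpositive exponent along this fixed past form a subspace that does not contain $\xi_k$. It therefore does not contain $\xi_k'$.

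*Step 2: $\chi$ takes finitely many values.* Suppose $x$ and $z$ can each be steered to the other. Applying (1) in both directions gives $\dim H_t(x)=\dim H_t(z)$ for every $t$. Thus $M^{\mathsf T}H_t(z)=H_t(x)$, and equality holds in (1).

Choose a finite set $\mathcal N\subset X$ such that each $x\in X$ has a neighbor $z\in\mathcal N$ with $|z-x|<\rho$ and $|T_uz-T_ux|<\rho$ for all $u\in\Omega$. Let $\mathcal F$ be the finite set of values of $\chi$ over $\mathcal N$.

Along an admissible past, some $z\in\mathcal N$ is a neighbor of infinitely many $x_k$. Take two large such indices $k$ and $k'\ge k+2$. Then $x_{k+1}$ can be steered to $z$. Also $z$ can be steered to $x_{k'-1}$, and hence to $x_{k+1}$. So $\chi(x_{k+1},\xi_{k+1})\in\mathcal F$.

This value lies between the exponent of the past and $\chi(x_0,\xi_0)$. Taking the supremum over pasts gives $\chi(x_0,\xi_0)\in\mathcal F$.

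*Step 3: the blocks.* By Step 2, choose $\gamma\in(0,\lambda(\Omega))$ with $\chi\ge4\gamma$ on $O$. Apply Lemma 5 to the complement of $O$, with exponent $\gamma/2$. The first alternative is impossible, so
$$|DT_w(x)^{\mathsf T}\xi|\le C2^{\gamma k/2}|\xi|\qquad(w\in\Omega^k,\ (T_wx,\xi)\notin O).$$
Since $\gamma<\lambda(\Omega)$, the set $O$ is nonempty.

Take $L$ so large that $q=\lceil\gamma L\rceil$ satisfies $C2^{\gamma L/2}<2^{q-3}$ and $3q<4\gamma L$. Let $\mathcal B$ be a sufficiently small neighborhood of $\Omega^L$. Then (a) follows by compactness. For (b), take an admissible past with exponent greater than $3q/L$ and group its tail into blocks. Sampling every $L$ steps does not change the exponent, because the Jacobians and their inverses are bounded. ∎

## 4. Frequency filtering through the input

### Analytic tools

Fix an integer $r>\max(n,\sigma)$. We use three standard facts.

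**(E1)** The inclusions $C^r\subset E\subset L^1$ are continuous, and translations are strongly continuous isometries of $E$. For $m\in C_c^\infty(\mathbb R^n)$, the Fourier multiplier $m(hD)$ is an integral of translations. Hence $\|m(hD)\|\le\|\check m\|_{L^1}$, and its commutator with a smooth function has norm $O(h)$.

**(E2)** If $\Phi$ is a diffeomorphism near $\operatorname{supp}\beta$, then $f\mapsto\beta\,(f\circ\Phi)$ is bounded on $E$. Its norm is at most a fixed polynomial in $\|\beta\|_{C^r}$, $\sup\|(D\Phi)^{-1}\|$ and the bounds on the derivatives of $\Phi$ up to order $r$. This is the chain rule and change of variables, with interpolation for $H^\sigma$. Consequently the operators $K_u$ are uniformly bounded and strongly continuous in $u$.

**(NS)** *Nonstationary phase.* For smooth $\beta$ and $\Phi$, the Fourier matrix entries of $f\mapsto\beta\,(f\circ\Phi)$ are constant multiples of
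$$\int\beta(z)e^{i(\xi\cdot\Phi(z)-\eta\cdot z)}\,dz.$$
If $|D\Phi(z)^{\mathsf T}\xi-\eta|\ge c(|\xi|+|\eta|)$ on $\operatorname{supp}\beta$, integration by parts bounds this entry by $C_M(1+|\xi|+|\eta|)^{-M}$ for every $M$. Any part of the matrix made of such entries with $|\xi|+|\eta|\ge t$ therefore has norm $O(t^{-M})$ from $L^1$ to $C^r$, for every $M$. The constants are uniform over compact smooth families.

### The filters

Let $\varphi$ be smooth, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put
$$\psi(\xi)=\varphi(\xi)-\varphi(2\xi),\qquad \Delta_0=\varphi(D),\qquad \Delta_j=\psi(2^{-j}D)\quad(j\ge1).$$
Then $\sum_j\Delta_jf=f$ in $E$.

Fix $\alpha\in C_c^\infty(\operatorname{int}X)$ with $0\le\alpha\le1$ and $\alpha=1$ near $Y$. Note that $K_wg=K_w(\alpha g)$. Define
$$Q_jg=\Delta_j(\alpha g).$$

Let $\omega$ be a smooth cutoff, equal to $1$ on $\mathcal B$ and supported among the regular words with interior inputs. Embed the space of blocks in a large torus. Let $\kappa_j$ be the convolution kernel of the $j$th dyadic multiplier on that torus. For $v\in\mathcal B$ define
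$$R_{j,v}\,g=\int\kappa_j(v-v')\,\omega(v')K_{v'}g\,dv'.$$
The kernels $\kappa_j$ are bounded in $L^1$. So these operators are uniformly bounded, and $\sum_jR_{j,v}\,g=K_vg$.

**Lemma 7.** *There is an integer $B\ge q$ such that, for all $M$ and all $v\in\mathcal B$,*
$$\|R_{j,v}\Delta_i\|+\|Q_jK_v\Delta_i\|\le C_M2^{-M\max(i,j)}\qquad(|i-j|>B),\tag{2}$$
$$\|Q_jR_{l,v}\|\le C_M2^{-M\max(j,l)}\qquad(|j-l|>2B).\tag{3}$$

*Proof.* For $x$ near $X$ and $v\in\operatorname{supp}\omega$, both $|DT_v(x)^{\mathsf T}\xi|$ and $|\partial_vT_v(x)^{\mathsf T}\xi|$ are comparable to $|\xi|$. The second comparison is regularity.

Apply (NS) in $x$ to $Q_jK_v\Delta_i$. Apply it in $v$ to $R_{j,v}\Delta_i$, with $x$ as a parameter; derivatives in $x$ cost only powers of $|\xi|$. This proves (2).

For (3), write $Q_jR_{l,v}=\sum_iQ_jR_{l,v}\Delta_i\alpha$. If $|i-l|>B$, the first bound in (2) applies to the $i$th term. If $|i-j|>B$, the second applies under the integral defining $R_{l,v}$. At least one always applies, and the better available bound is $C_M2^{-M\max(i,j,l)}$. Sum over $i$. ∎

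Choose a finite smooth partition of unity $\{\beta\}$ on $\mathbb T$. Choose also finitely many $m\in C_c^\infty(\mathbb R^n)$ with sum $1$ on $\{\frac12\le|\xi|\le2\}$. Call a pair $(\beta,m)$ *active* if $\operatorname{supp}\beta\times\operatorname{supp}m$ meets $Z$. Take the supports so small that this product lies in $O$ for every active pair. For $i\ge1$ put
$$\mu_i(g)=\max_{(\beta,m)\text{ active}}\|\beta\,m(2^{-i}D)Q_ig\|\le C\|Q_ig\|.$$
This seminorm measures the part of $g$ at frequency $2^i$ in expanding directions.

**Lemma 8.** *Let $v\in\mathcal B$ and $F\in E(X)$. For $j>B$,*
$$\|Q_jK_vF\|\le C\max_{j-q<i\le j+B}\|Q_iF\|+C\max_{|i-j|\le B}\mu_i(F)+C_M2^{-Mj}\|F\|.\tag{4}$$
*For $i>3B$, the function $G=\sum_{|l-i|\le2B}R_{l,v}F$ satisfies*
$$\begin{aligned}\|Q_i(K_vF-G)\|&\le C_M2^{-Mi}\|F\|,\\ \|G\|&\le C\max_{|l-i|\le3B}\|Q_lF\|+C_M2^{-Mi}\|F\|.\end{aligned}\tag{5}$$
*The constants $C$ do not depend on $M$.*

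*Proof.* Write $Q_jK_vF=\sum_iQ_jK_vQ_iF$. By (2), the terms with $|i-j|>B$ contribute to the remainder. The terms with $j-q<i\le j+B$ give the first maximum.

For $j-B\le i\le j-q$, split $Q_iF=\sum\beta\,m(2^{-i}D)Q_iF$. Active pairs give the second maximum. For an inactive pair, the amplitude in (NS) is $\alpha\,(\beta\circ T_v)$. On its support, the input frequency $\xi$ and output frequency $\eta$ satisfy
$$|DT_v(x)^{\mathsf T}\xi|<2^{q-3}2^{i+1}\le2^{j-2}\le|\eta|/2.$$
So these terms also belong to the remainder. This proves (4).

The first bound in (5) follows from (3) and $K_v=\sum_lR_{l,v}$. The second follows from (2) after expanding $\alpha F=\sum_lQ_lF$. ∎

## 5. Proof of Theorem 2

Given integers $J_\nu\ge0$ and a bounded sequence $F=(F_\nu)$ in $E(X)$, write
$$\|F\|=\limsup_\nu\|F_\nu\|,\qquad b_j(F)=\limsup_\nu\|Q_{J_\nu+j}F_\nu\|\quad(j\ge0).$$

We first show that a part of a function in an expanding direction can be moved to much higher frequencies with only exponential loss. We then show that near-invariance forces a loss at any exponential rate we choose.

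### High frequencies survive

**Lemma 9.** *There is $\vartheta>0$ with the following property. Let $(g_\nu)$ be bounded, let $J_\nu\to\infty$, and suppose $\limsup\mu_{J_\nu}(g_\nu)>0$. Then there are $k_0$, $B'$ and $c'>0$ such that, for infinitely many $k$, the inequality*
$$\sum_{j>2qk}b_j(K_{w'}F)\ge c'\vartheta^k,\qquad\text{where }F_\nu=\sum_{|l-J_\nu|\le B'}R_{l,v_1}K_{w_0}g_\nu,\tag{6}$$
*holds on a nonempty open set of words $(w_0,v_1,w')\in(\operatorname{int}U)^{k_0}\times\mathcal B\times\mathcal B^{k-1}$.*

The point is that $\vartheta$ does not depend on the sequences $g_\nu$ and $J_\nu$.

*Proof.* Put $h_\nu=2^{-J_\nu}$ and
$$\mathcal M(\beta,m)=\limsup_\nu\|m(h_\nu D)(\beta g_\nu)\|.$$
By (E1), $\mathcal M(\beta_0,m_0)>0$, where $(\beta_0,m_0)=(\beta,m\psi)$ for some active pair.

*Choosing a covector.* Given $(\beta_t,m_t)$, multiply both functions by standard smooth partitions of unity at scale $2^{-t-1}$. This produces at most $D_0$ nonzero pairs, where $D_0$ is fixed. Since $\mathcal M$ is subadditive in each argument, one of them has at least $1/D_0$ of the previous value. Call it $(\beta_{t+1},m_{t+1})$. Thus
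$$\mathcal M(\beta_t,m_t)\ge D_0^{-t}\mathcal M(\beta_0,m_0).\tag{7}$$
The $C^r$ norms of $\beta_t$ and $m_t$ are $O(2^{rt})$. Their supports are nested and have diameter $O(2^{-t})$. They shrink to a point $(x_0,\xi_0)\in O$.

*Following its past.* Take $w_0,v_1,v_2,\dots$ from Proposition 6(b), and let $k_0$ be the length of $w_0$. Fix a large $k$ for which the inequality there holds. Let $w$ be any word sufficiently close to $w_0v_1\cdots v_k$, and write it again as $w=w_0v_1w'$. There is still a point $z$ near $z_k$ with
$$T_wz=x_0,\qquad |DT_w(z)^{\mathsf T}\xi_0|>2^{3qk}.$$

Let $\theta$ be the inverse branch of $T_w$ with $\theta(x_0)=z$. It is a composition of inverse branches with uniform bounds. Hence there is $\Lambda>1$, depending only on the system, $r$ and the block length, such that:

- $\theta$ is defined on the ball of radius $C^{-1}\Lambda^{-k}$ about $x_0$;
- $\theta$ and the intermediate branches map this ball into $\{\alpha=1\}$;
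- the derivatives of $\theta$ and $T_w$ of orders $1,\dots,r$ are at most $C\Lambda^k$.

Here $C$ may depend on $k_0$, but not on $k$.

Fix an integer $A$ with $2^A>\Lambda^2$, and put $t=Ak$. For large $k$, the ball contains $\operatorname{supp}\beta_t$. On $\operatorname{supp}\beta_t\times\operatorname{supp}m_t$, the vector $DT_w(\theta x)^{\mathsf T}\xi$ varies by at most $C\Lambda^{2k}2^{-Ak}$. Therefore
$$|DT_w(\theta x)^{\mathsf T}\xi|\ge2^{2qk+2}\quad\text{on }\operatorname{supp}\beta_t\times\operatorname{supp}m_t.\tag{8}$$

From now on $k$ and $w$ are fixed, and $\nu\to\infty$.

*Inserting the filter.* The map $\theta_1=T_{w'}\circ\theta$ is an inverse branch of $T_{w_0v_1}$. So
$$\beta_tg_\nu=\beta_t\,(\alpha K_{v_1}K_{w_0}g_\nu)\circ\theta_1 .$$
The matrices $(D\theta_1)^{\pm1}$ are bounded in terms of $k_0$ only. By (NS) there is $B''$, depending only on $k_0$, such that the operator $f\mapsto m_t(h_\nu D)(\beta_t\,f\circ\theta_1)$ depends, up to norm $o(1)$, only on the pieces $\Delta_lf$ with $|l-J_\nu|\le B''$.

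Put $B'=B''+2B$. By (3), those pieces agree up to $o(1)$ for $\alpha K_{v_1}K_{w_0}g_\nu$ and $\alpha F_\nu$. Moreover $(\alpha F_\nu)\circ\theta_1=(\alpha K_{w'}F_\nu)\circ\theta$ on $\operatorname{supp}\beta_t$. Hence
$$\mathcal M(\beta_t,m_t)=\limsup_\nu\|\Theta_\nu(\alpha K_{w'}F_\nu)\|,\qquad \Theta_\nu f:=m_t(h_\nu D)(\beta_t\,f\circ\theta).$$

*Estimating $\Theta_\nu$.* We have $\|\check m_t\|_{L^1}\le C\|m_t\|_{C^r}$. So (E1) and (E2) give $\|\Theta_\nu\|\le C\Lambda_1^k$, with $\Lambda_1$ independent of the sequences.

For input frequency $\xi'$ and output frequency $\eta$, the phase gradient of $\Theta_\nu$ is
$$D\theta(x)^{\mathsf T}\big(\xi'-DT_w(\theta x)^{\mathsf T}\eta\big).$$
By (8) and (NS), the frequencies $|\xi'|\le2^{J_\nu+2qk+1}$ contribute $o(1)$. So do the frequencies above $C_k2^{J_\nu}$, for $C_k$ large. Finitely many dyadic pieces remain, and
$$\mathcal M(\beta_t,m_t)\le C\Lambda_1^k\sum_{j>2qk}b_j(K_{w'}F).$$
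Together with (7), this proves (6) with $\vartheta=D_0^{-A}\Lambda_1^{-1}$. ∎

### Nearly invariant dictionaries

Suppose Theorem 2 fails. Choose finite-dimensional spaces $V_\nu$ with
$$\delta_E(V_\nu)+\max_i\operatorname{dist}(y_i,V_\nu)\le2^{-\nu}.$$
Let $\mathcal V$ be the vector space of bounded sequences $F$ with $\sum_\nu\operatorname{dist}(F_\nu,V_\nu)<\infty$. It contains the constant sequences $y_i$.

Approximating $g$ by a nearest element of $V_\nu$ gives
$$\int_U\operatorname{dist}(K_ug,V_\nu)\,du\le C\big(\operatorname{dist}(g,V_\nu)+2^{-\nu}\|g\|\big).$$
Iteration gives the same bound for words of any fixed length. Since the $\kappa_l$ are bounded in $L^1$, it also holds for $\int_{\mathcal B}\operatorname{dist}(R_{l,v}\,g,V_\nu)\,dv$, uniformly in $l$. Summing over $\nu$ yields:

**(P)** If $F\in\mathcal V$, then $K_wF\in\mathcal V$ for almost every $w$. For any sequence of indices $l_\nu$, also $(R_{l_\nu,v}F_\nu)\in\mathcal V$ for almost every $v\in\mathcal B$.

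Let $s\ge1$ be a parameter, to be chosen below, and put $c=2^{-4Bs}$. Define
$$J_\nu=\max\{i\ge1:\mu_i(g)\ge c\text{ for some unit vector }g\in V_\nu\},$$
with $J_\nu=0$ if there is no such $i$. This number is finite because $Q_ig\to0$ uniformly on the unit sphere of the finite-dimensional space $V_\nu$. For $i>J_\nu$ and any $G\in E(X)$,
$$\mu_i(G)\le c\|G\|+C\operatorname{dist}(G,V_\nu).\tag{9}$$

Pass to a subsequence on which $J_\nu$ is constant or tends to infinity. From now on, $\mathcal V$ and all limits refer to this subsequence. Put
$$|F|_s=\|F\|+\sup_{j\ge0}2^{sj}b_j(F).$$

**Lemma 10.** *There is $C_1\ge1$, independent of $s$, with the following property. If $F\in\mathcal V$ and $|F|_s<\infty$, then for every $k$, almost every $w\in\mathcal B^k$, and all $j\ge0$,*
$$b_j(K_wF)\le C_s|F|_s\,(3C_1)^k\,2^{-s(j-qk)}.\tag{10}$$

*Proof.* Fix $i>3B$ and apply (5) at the index $J_\nu+i$. By (P), the resulting sequence $G$ lies in $\mathcal V$ for almost every $v$. So (5) and (9) give
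$$\limsup_\nu\mu_{J_\nu+i}(K_vF_\nu)\le Cc\max_{|l-i|\le3B}b_l(F)+C_s2^{-si}\|F\|.$$
Insert this into (4), applied to $K_vF_\nu$. For almost every $v$, every $v'\in\mathcal B$ and all $j>4B$, we get
$$b_j(K_{v'}K_vF)\le C\max_{j-q<i\le j+B}b_i(K_vF)+Cc\max_{|l-j|\le4B}b_l(F)+C_s2^{-sj}\|F\|.$$
Multiply by $2^{sj}$ and use $c\,2^{4Bs}=1$. For $j\le4B$, use the boundedness of the operators. This gives
$$|K_{v'}K_vF|_s\le C_12^{sq}|K_vF|_s+C_1|F|_s+C_s\|F\|,$$
with $C_1$ independent of $s$. Enlarge $C_1$ so that $C_1\ge1$ and $\|K_v\|\le C_1$.

Let $a_k=|K_{v_1\cdots v_k}F|_s$. By (P), for almost every choice of blocks,
$$a_{k+2}\le C_12^{sq}a_{k+1}+C_1a_k+C_sC_1^k\|F\|.$$
Also $a_1\le C_sa_0$ by (2). Induction gives $a_k\le C_s|F|_s(3C_12^{sq})^k$, which implies (10). ∎

### The contradiction

Choose $s$ so large that
$$3C_12^{-sq}<\min\big(\vartheta,\ 2^{-2q(n+1)}\big).\tag{11}$$
In particular $s>n+1$.

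*Case 1: $J_\nu\to\infty$.* Choose unit vectors $g_\nu\in V_\nu$ with $\mu_{J_\nu}(g_\nu)\ge c$, and apply Lemma 9. By (3), the sequence $F$ in (6) has $b_j(F)=0$ for $j>B'+2B$. So $|F|_s$ is bounded independently of $k$ and of the word.

By (P) and Lemma 10, the open set in Lemma 9 contains a word for which $F\in\mathcal V$ and (10) holds along $w'$. Summing (10) over $j>2qk$ gives
$$c'\vartheta^k\le C(3C_12^{-sq})^k$$
for infinitely many $k$. This contradicts (11).

*Case 2: $J_\nu=J$ is constant.* Each $y_i$ is smooth, so $|y_i|_s<\infty$. Put $f=\alpha K_wy_i$, and split $f$ at frequency $2^{J+2qk}$. We use the elementary Bernstein inequalities
$$\|\nabla\varphi(2^{-l}D)f\|_\infty\le C2^l\|f\|_\infty,\qquad \|\nabla\Delta_lf\|_\infty\le C2^{(n+1)l}\|\Delta_lf\|_{L^1}.$$
Since $\|f\|_\infty\le\|y_i\|_\infty$, inequalities (10) and (11) give
$$\|\nabla f\|_\infty\le C2^{2qk}+C(3C_1)^k\sum_{j>2qk}2^{(n+1)j-s(j-qk)}\le C'2^{2qk}.$$
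This holds for almost every $w\in\mathcal B^k$, and by continuity for all of them.

The $y_i$ form an immersion. Hence $\|DT_w(z)\|\le C2^{2qk}$ for all $z\in Y$ and $w\in\mathcal B^k$. This contradicts Proposition 6(b), because $O$ is nonempty. Theorem 2 is proved. ∎

## 6. Proof of Theorem 3

All function norms in this section are $L^2$ norms. Steps 1 and 2 make the error small relative to $\|F\|$. Steps 3 and 4 make it small relative to $\|\mathbf KF\|$, as the definition of $I(S)$ requires.

**Step 1: a nearly invariant frequency band.** Fix $2^{\lambda(U)}<\rho<\rho_1<1$. As in Rota and Strang [17], define norms on tangent vectors by
$$\|a\|_x=\sup_{k\ge0,\ w\in U^k}\rho^{-k}|DT_w(x)a|.$$
Only boundedly many $k$ matter, so these norms are continuous in $x$. The dual norms $p(x,\cdot)$ satisfy
$$p(x,DT_u(x)^{\mathsf T}\xi)\le\rho\,p(T_ux,\xi).$$

Choose finitely many real $\beta_i\in C_c^\infty(\operatorname{int}X)$ with $\sum\beta_i^2=1$ on $\operatorname{supp}\alpha$. If their supports are small enough, there are real $m_i\in C_c^\infty(\mathbb R^n)$ such that, for every $x\in\operatorname{supp}\beta_i$,
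$$m_i=1\text{ on }\{p(x,\cdot)\le\rho_1\},\qquad \operatorname{supp}m_i\subset\{p(x,\cdot)\le1\}.$$
The operator $A_h=\sum_i\beta_i\,m_i(hD)\beta_i$ is self-adjoint on $L^2(X)$ and has rank $O(h^{-n})$. For $f$ supported in $\operatorname{supp}\alpha$,
$$(1-A_h)f=\sum_i\beta_i(1-m_i(hD))\beta_if\longrightarrow0\qquad(h\to0).$$

Expand $(1-A_h)\alpha K_uA_h$ using this identity. In each term, the input frequency $\xi$ and output frequency $\eta$ satisfy
$$p(x,DT_u(x)^{\mathsf T}\xi)\le\rho/h,\qquad p(x,\eta)\ge\rho_1/h$$
on the support of the amplitude. By (NS), this operator has norm $O(h^M)$ for every $M$, uniformly in $u$.

Let $P_h$ be the spectral projection of $A_h$ for $[\frac12,\infty)$. Then $\|(1-P_h)f\|\le2\|(1-A_h)f\|$, and
$$\|(1-P_h)\alpha K_uP_h\|\le4\|(1-A_h)\alpha K_uA_h\|=O(h^M).\tag{12}$$

**Step 2: including the prescribed observables.** Put $G=T(\operatorname{int}X\times\operatorname{int}U)$ and $Y_2=T(Y\times U)$. The set $G$ is open and is dense in $Y$.

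The open set $G\setminus Y_2$ is nonempty. Otherwise $Y=Y_2\subset T(\operatorname{int}X\times U)\subset Y$, so $Y$ is both open and closed, and $X=\mathbb T$. Every $T_w$ is then onto, so $\int|\det DT_w|\ge\operatorname{vol}\mathbb T$. This contradicts contraction.

Choose a ball $\mathcal D\subset G\setminus Y_2$ and a nonempty open set $U_0\subset U$ with $\mathcal D\subset T_u(X)$ for all $u\in U_0$. For $f\in L^2(\mathcal D)$,
$$K_uf=0\text{ on }Y\quad(u\in U),\qquad \|K_uf\|\ge c_0\|f\|\quad(u\in U_0).\tag{13}$$

Let $W$ be given. Fix a unit vector $f_0\in L^2(\mathcal D)$, and put $W_0=1_GW+\operatorname{span}f_0$. Since $T$ is a submersion onto $G$, the operator $\mathbf K$ is injective, and hence bounded below, on $W_0\otimes1$.

Fix $\epsilon>0$ and let
$$V_1=W_0\oplus(\operatorname{ran}P_h\ominus P_hW_0).$$
The sum is orthogonal. Since $P_h\to1$ on $W_0$, the projection onto $V_1$ differs from $P_h$ by $o(1)$ in norm. So for small $h$, (12) gives
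$$\operatorname{dist}(\alpha K_uf,V_1)\le\epsilon\|f\|\qquad(f\in V_1,\ u\in U).$$

The map $u\mapsto K_u|_{V_1}$ is norm-continuous. Let $E_1$ be the space of step functions on a sufficiently fine finite partition of $U$. Then the projection $\Pi$ onto $S_1=V_1\otimes E_1$ satisfies
$$\|(1-\Pi)\alpha\mathbf KF\|\le2\epsilon\|F\|\qquad(F\in S_1).\tag{14}$$

**Step 3: making $\mathbf K$ bounded below.** Write $F\in S_1$ as
$$F=g\otimes1+f\otimes1+F',\qquad g\in W_0,\quad f\in V_1\ominus W_0,\quad F'\in V_1\otimes(E_1\ominus\operatorname{span}1).$$
Choose a linear map $a:V_1\to L^2(\mathcal D)$ that vanishes on $W_0$ and is isometric on $V_1\ominus W_0$. Then choose an isometry $e:V_1\otimes(E_1\ominus\operatorname{span}1)\to L^2(U_0)$. We require the three spaces
$$\mathbf KS_1,\qquad\mathbf K(\operatorname{ran}a\otimes E_1),\qquad\mathbf K(f_0\otimes\operatorname{ran}e)$$
to be mutually orthogonal. This is possible, because each choice is subject to finitely many linear conditions in an infinite-dimensional space.

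For $0<t\le1$, put
$$\widetilde F=F+t\,(a\otimes1)F+t\,f_0\otimes e(F').$$
Then $\|\widetilde F-F\|\le2t\|F\|$. By orthogonality and (13), $\|\mathbf K\widetilde F\|$ is at least each of the four quantities
$$\|\mathbf KF\|,\qquad c_1t\|F'\|,\qquad t(c_1\|f\|-C\|F'\|),\qquad c_1\|g\|-C\|f\|-C\|F'\|.$$
Combining the last three gives
$$\|\mathbf K\widetilde F\|\ge\max(\|\mathbf KF\|,\ c_2t\|F\|).\tag{15}$$
The constant $c_2>0$ does not depend on $t$, $\epsilon$ or $h$.

**Step 4: completing the space.** Put $F_1=\Pi\alpha\mathbf KF$. By (13), $\mathbf K\widetilde F=\alpha\mathbf KF$ on $G\times U$. Hence (14) gives
$$\|\mathbf K\widetilde F-\widetilde F_1\|_{L^2(G\times U)}\le2\epsilon\|F\|+2t\|\mathbf KF\|.$$
The part of $\mathbf K\widetilde F-\widetilde F_1$ outside $G\times U$ depends linearly on $F\in S_1$. It therefore lies within $\epsilon\|F\|$ of $V_2\otimes E_2$, for suitable finite-dimensional spaces $V_2\subset L^2(X\setminus G)$ and $E_2\subset L^2(U)$. Enlarge these spaces so that $1_{X\setminus G}W\subset V_2$ and $1\in E_2$. Note that $\mathbf K$ vanishes on $V_2\otimes E_2$.

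Define
$$S=\{\widetilde F:F\in S_1\}+V_2\otimes E_2,\qquad V=(1+ta)V_1+V_2.$$
Then $W\subset V$. Since $f_0\in W_0\subset V$, we also have $V\otimes1\subset S\subset V\otimes L^2(U)$. So $S$ is normal, and (15) gives
$$I(S)\le\frac{3\epsilon}{c_2t}+2t .$$
Choose $t$ small, and then $\epsilon$ small. ∎

## 7. Proofs of Theorem 1 and Corollary 4

**Theorem 1(a)** is contained in Theorem 3.

**Theorem 1(b).** If $\lambda(\Omega)>0$ for a compact $\Omega\subset\operatorname{int}U$, then Theorem 2 applies to $\Omega^N$. Let $S$ be normal with dictionary $V$, and let $f\in V$. Then
$$\int_U\operatorname{dist}(K_uf,V)\,du\le\operatorname{dist}\big(\mathbf K(f\otimes1),V\otimes L^2(U)\big)\le\|\mathbf K\|\,I(S)\,\|f\|.$$
Thus $\delta_{L^2}(V)\le\|\mathbf K\|\,I(S)$, and (b) follows.

**Theorem 1(c).** Contraction, linear controllability and the standing assumptions are $C^1$-open conditions. By (a) and (b), it suffices to show that every system with $\lambda(U)\ge0$ lies in the closure of an open set of systems with $\lambda^\circ>0$.

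Assume $0\in\operatorname{int}U$ and fix a small $\epsilon>0$. Replace $T(x,u)$ by $T(x,(1+\epsilon)u)$. The compact set $\Omega=U/(1+\epsilon)$ lies in $\operatorname{int}U$ and now has $\lambda(\Omega)\ge0$. Lemma 5, with $\Gamma=X\times\mathbb R^n$, gives a past with inputs in $\Omega$ and $|\xi_k|\ge2^{-\epsilon k}$ for all $k$.

Choose $k$, and then $k'\gg k$, so that $(x_k,\xi_k/|\xi_k|)$ and $(x_{k'},\xi_{k'}/|\xi_{k'}|)$ are as close as we wish. Put $\ell=k'-k$. Take the trajectory from $x_{k'}$ to $x_k$, start it at $x_k$ instead, and adjust its first $N$ inputs so that it still reaches $x_{k'-N}$.

This gives a periodic orbit with interior inputs. If $M$ is its monodromy, then $M^{\mathsf T}\xi_k$ is nearly a positive multiple of $\xi_k$, and its length exceeds $2^{-2\epsilon\ell}|\xi_k|$.

We may make the $\ell$ inputs distinct by arbitrarily small changes. To separate two equal inputs, move one of them and restore periodicity using $N$ consecutive inputs that avoid both.

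Now perturb $T$ in disjoint neighborhoods of the $\ell$ state–input pairs, as in Franks [18]. Adding a rescaled bump function times a linear function of $x$ changes the Jacobian at one pair and preserves the orbit. Its $C^1$ size is proportional to the change in the Jacobian.

In this way multiply each Jacobian by $2^{3\epsilon}$, and compose the first with a small rotation that makes $\xi_k$ an eigenvector of $M^{\mathsf T}$. Its eigenvalue then exceeds $1$. The whole perturbation has $C^1$ size $O(\epsilon)$.

Every $C^1$-close system has a nearby periodic orbit, again by adjusting $N$ inputs. That orbit is still unstable, so $\lambda^\circ>0$ on an open set. ∎

**Corollary 4.** We first show that almost every long word is regular. Results of this kind are due to Sontag and Wirth [19]; we include a proof.

Accessibility and Sard's theorem give, for each $x$, a word at which $\partial_wT_w(x)$ has rank $n$. By compactness there is a common length $N_0$ such that
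$$P(x,w)=\det\big(\partial_wT_w(x)\,\partial_wT_w(x)^{\mathsf T}\big)$$
is not identically zero in $w\in(\operatorname{int}U)^{N_0}$, for any $x$ near $X$. By analyticity, $\{P=0\}$ is covered by the countably many hypersurfaces $\{\partial_w^aP=0,\ \nabla_w\partial_w^aP\ne0\}$.

Consider a word made of $n+1$ pieces of length $N_0$. If it has deficient rank at $x$, then each piece has deficient rank at its own starting state. This gives $n+1$ equations whose differentials are triangular in the pieces, and hence independent. So such pairs $(x,w)$ lie in countably many manifolds of codimension $n+1$. Their projection to the space of words has measure zero.

Let $w$ be the word of the periodic orbit and $M$ its monodromy. For a large prime $j$, the matrix $M^j$ has no eigenvalue $1$. By the implicit function theorem, the unstable fixed point of $T_{w^j}$ persists when $w^j$ is replaced by a nearby regular word $v$. Apply Theorem 2 with $\Omega=\{v\}$. ∎

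## 8. Applications and examples

**Mechanical systems.** Consider $\ddot z=F(z,\dot z)+G(z)u$, with $G$ invertible, on a compact strictly trapping region. Sample it with a small step $\tau$, holding the input constant during each step. The Jacobian of $(z/\tau^2,\dot z/\tau)$ after two steps, with respect to the two inputs, is
$$\begin{pmatrix}\frac32G&\frac12G\\ G&G\end{pmatrix}+O(\tau).$$
So the sampled system is linearly controllable. One linearly unstable equilibrium with interior input then gives an error floor.

For every damping $b>0$ and every input range $|u|\le u_0$ with $u_0>0$, this covers two standard benchmarks:

- the pendulum $\ddot z=-b\dot z-\sin z+u$, on the cylinder $|\dot z|\le R$ with $R>(1+u_0)/b$;
- the Duffing oscillator $\ddot z=-b\dot z+z-z^3+u$, on a large sublevel set of $\frac12\dot z^2+\frac14z^4-\frac12z^2+\frac b2z\dot z$.

**Bilinear generator models.** Let $\dot x=a_0(x)+\sum_iu_ia_i(x)$ point strictly inward on the smooth boundary of $X$ for all $u\in U$. Suppose its time-$\tau$ map satisfies the hypothesis of Theorem 2. Put $L_i=a_i\cdot\nabla$. Then the generator residual
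$$\epsilon(V)=\max_i\ \sup_{f\in V,\ \|f\|_{L^2}\le1}\operatorname{dist}_{L^2}(L_if,V)$$
has a positive lower bound over all finite-dimensional $V\subset C^1(X)$ containing the state observables.

To see this, fix $u$ and put $L=L_0+\sum_iu_iL_i$. Let $K^t$ be composition with the flow, and let $A$ be the orthogonal compression of $L$ to $V$. The divergence theorem gives $\operatorname{Re}\langle Lf,f\rangle\le C\|f\|^2$. Hence $\|e^{tA}\|\le e^{Ct}$, independently of $V$. Duhamel's formula
$$K^\tau f-e^{\tau A}f=\int_0^\tau K^{\tau-t}(L-A)e^{tA}f\,dt$$
now gives $\delta_{L^2}(V)\le C\epsilon(V)$.

**An explicit floor.** Let $X=(\mathbb R/2\pi\mathbb Z)^n$ and $U=[0,2\pi]^n$. Let $T(x,u)=Ax+u$, where $A$ is a nonsingular integer matrix of infinite order. If the dictionary $V$ contains $e^{ix_1},\dots,e^{ix_n}$, then $I(S)>\frac12$.

Indeed, let $P$ be the projection onto $V$, let $e_k=e^{ik\cdot x}$, and put $p_k=\|Pe_k\|^2$, using normalized measure. For $p_k>0$ take $f=Pe_k/\sqrt{p_k}$. Parseval's identity in $u$ gives
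$$I(S)^2\ge\sum_l|\hat f(l)|^2(1-p_{A^{\mathsf T}l})\ge p_k(1-p_{A^{\mathsf T}k}).$$
If $I(S)\le\frac12$, then $p_k\ge\frac12$ implies $p_{A^{\mathsf T}k}\ge\frac12$. Some standard basis vector has an infinite orbit under $A^{\mathsf T}$. This would give $\dim V=\sum_kp_k=\infty$.

**Controllability cannot be dropped.** Let $T$ be a volume-preserving diffeomorphism of $\mathbb T$ that does not depend on $u$. Its Koopman operator is unitary. Let $P_j$ be its spectral projections for a partition of the circle into arcs of length at most $\varepsilon$. Then $V=\bigoplus_jP_jW$ contains $W$, and $I(V\otimes1)\le\varepsilon$. So Arnold's cat map is liftable, although the cat map with additive input has floor at least $\frac12$.

**Both outcomes occur at exponent zero.** In the torus example, $A=I$ has exactly invariant trigonometric dictionaries. A nontrivial integer shear has floor at least $\frac12$. Both systems are linearly controllable and have $\lambda(U)=0$.

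**Scope.** We do not classify the systems with $\lambda^\circ\le0\le\lambda(U)$. For convex $U$, the proof of Theorem 1(c) shows that they are nowhere dense among linearly controllable systems. The constant in Theorem 2 comes from a proof by contradiction and is not explicit.

The floor concerns the true error on the whole dictionary, which is what invariance proximity certifies. It does not concern training error on a finite sample, and it is compatible with finite-horizon convergence for fixed observables [9, 10].
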